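\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{es}[defi]{Example}
\newcommand{\Nu}{\mathcal N}
\newcommand{\J}{\mathcal J}
\newcommand{\XG}{\mathcal X}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title{Schreier graphs of contracting groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finitely generated contracting self-similar group, transitive on the levels of its tree. Its finite Schreier graphs converge to the orbital Schreier graph $\Gamma_\xi$ of a random boundary point $\xi$. We prove that, as unlabeled graphs, either almost all $\Gamma_\xi$ are isomorphic to one quasi-transitive graph, or every isomorphism class has measure zero. For self-replicating groups we determine the exceptions: the first case occurs for some finite family of generators if and only if the limit dynamical system of $G$ is an expanding affine map of an infra-nil orbifold. For iterated monodromy groups of post-critically finite rational maps, the only exceptions are the power, Chebyshev and Latt\`es maps. This confirms, in a sharp form, an expectation of D'Angeli, Donno, Matter and Nagnibeda.
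\end{abstract}

\begin{center}{\bf Mathematics Subject Classification (2020)}
Primary 20E08; Secondary 20F65, 20F69, 05C63, 37F10.
\end{center}

\section{Introduction}

A finitely generated group acting on a regular rooted tree has a finite Schreier graph $\Gamma_n$ on each level of the tree, and an orbital Schreier graph $\Gamma_\xi$ at each boundary point $\xi$. When the action is transitive on the levels, the random weak limit \cite{BS} of the sequence $\{\Gamma_n\}$ is the law of the rooted graph $(\Gamma_\xi,\xi)$ for a uniformly random $\xi$. With its labels, $\Gamma_\xi$ records the stabilizer of $\xi$, which often determines $\xi$. Without the labels, very different points may have isomorphic graphs, and it is not clear how much randomness survives in the limit.

D'Angeli, Donno, Matter and Nagnibeda \cite{DDMN} classified the unlabeled graphs $\Gamma_\xi$ of the Basilica group and found that each isomorphism class has measure zero. For the adding machine and the first Grigorchuk group, a single class has full measure. They suggested that such groups are exceptional, and that the random weak limit has uncountable support in general. They also proposed a systematic study of contracting groups, and of iterated monodromy groups in particular.

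Later work treats particular families. The closest result is that of Nagnibeda and P\'erez \cite{NP}, who proved that the classes have measure zero for spinal groups on trees of degree at least $3$. A non-contracting example is classified in \cite{BCDN}. The ends of Schreier graphs are related to cut points of the limit space in \cite{BDN} for bounded automata, and in \cite{MNZ} for graphs of germs of contracting groups. The classifications in \cite{DDMN,NP} rest on an explicit recursive description of finitely ramified graphs. No such description is available when the limit space is, say, a carpet or a sphere. In the setting of foliated spaces, \'Alvarez L\'opez and Candel \cite{AC} proved a dichotomy for quasi-isometry types of leaves. It concerns Baire category rather than measure.

The aim of this paper is to settle the question for contracting groups. We show that if one isomorphism class has positive measure, then almost every $\Gamma_\xi$ is one fixed quasi-transitive graph (Theorem \ref{A}). A self-replicating group admits generators with this property exactly when its limit dynamical system is an expanding affine map of an infra-nil orbifold (Theorem \ref{B}). In every other case the random weak limit is a continuous measure, for every choice of generators. This applies to all torsion-free contracting self-replicating groups that are not virtually nilpotent. It also applies to the iterated monodromy groups of all post-critically finite rational maps other than the power, Chebyshev and Latt\`es maps (Corollary \ref{C}).

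The first theorem comes from mass transport, combined with the fact that the shift contracts distances. The main difficulty in the second is that the coverings $\Gamma_\xi\to\Gamma_n$ are branched and need not be regular. We overcome it by summing polyharmonic functions over their sheets. The use of finite-dimensional spaces of harmonic functions goes back to \cite{CM,Kl}, and the conclusion is a discrete relative of Lange's theorem that submetries with discrete fibers between Riemannian orbifolds are orbifold coverings \cite{La}. The last step follows the argument of Shub \cite{Sh} and Gromov \cite{Gr} for expanding maps; see also \cite[Chapter 6]{Ne}. We do not list the pairs of isomorphic graphs, as \cite{DDMN,NP} do for their groups, and the analogous problem for quasi-isometry classes remains open.

\section{Preliminaries}

\subsection{Groups acting on rooted trees}

Let $X=\{0,\dots,q-1\}$, $q\ge2$. The finite words $X^*$ form a rooted tree with boundary $X^\omega$. We write $\nu$ for the uniform measure on $X^\omega$, $\pi_nx$ for the prefix of length $n$ of a word $x$, and $\sigma$ for the map deleting the first letter. The restrictions $g|_v$ of a tree automorphism are defined by $g(vw)=g(v)g|_v(w)$.

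A group $G\le\Aut(X^*)$ is \textbf{self-similar} if it contains all restrictions of its elements. It is \textbf{contracting} if, moreover, there is a finite set $\Nu\subset G$ such that for each $g\in G$ we have $g|_v\in\Nu$ for all long enough $v$. A self-similar group is \textbf{self-replicating} if it is transitive on $X$ and $g\mapsto g|_x$ maps the stabilizer of each letter $x$ onto $G$. In that case, by induction on $k$,
\begin{equation}\label{sr}
\text{for all $u,v\in X^k$ and $g\in G$ there is $h\in G$ with $h(u\xi)=v\,g(\xi)$ for all $\xi$.}
\end{equation}
In particular $G$ is then transitive on every level, and $G(u\xi)=X^kG\xi$.

Throughout, $G$ is finitely generated, contracting and transitive on every level. The measure $\nu$ is then invariant and ergodic for $G$. It is also mixing for $\sigma$.

\subsection{Schreier graphs}

A \textbf{generating family} $S$ is a finite list of elements generating $G$, with repetitions allowed, in which $s$ and $s^{-1}$ occur equally often. We write $|g|$ for the word length. The \textbf{Schreier graph} of a transitive $G$-set is the graph on that set with edge multiplicities $m(x,y)=\#\{s\in S:sx=y\}$. An \textbf{isomorphism} is a bijection preserving $m$; thus, as in \cite{DDMN}, we forget labels but keep loops and multiple edges. The Laplacian is $\Delta u(x)=\sum_ym(x,y)(u(x)-u(y))$. A graph is \textbf{quasi-transitive} if its automorphism group has finitely many orbits on vertices.

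Let $\Gamma_n$ and $\Gamma_\xi$ be the Schreier graphs of $X^n$ and of $G\xi$. We write $d$ for their metrics and $B(x,r)$ for closed balls. The maps $\pi_n$ are $G$-equivariant, so they do not increase distances and paths lift along them. The rooted graphs $(\Gamma_n,\pi_n\xi)$ converge to $(\Gamma_\xi,\xi)$. Hence the \textbf{random weak limit} $\mu$ of $\{\Gamma_n\}$ is the image of $\nu$ under the Borel map $\xi\mapsto(\Gamma_\xi,\xi)$.

The next two lemmas are standard.

\begin{lem}\label{metric}
There are $c_0,c_1\ge1$ such that the following hold for $x,y$ both in $X^\omega$, or both in $X^n$ with $n\ge k$.
\begin{enumerate}
\item For each $R$ there is $k(R)$ such that $d(x,y)\le R$ and $k\ge k(R)$ imply $d(\sigma^kx,\sigma^ky)\le c_0$.
\item Always $d(\sigma^kx,\sigma^ky)\le c_1d(x,y)$. For each $\varepsilon>0$ and all large $k$, we have $d(\sigma^kx,\sigma^ky)\le\varepsilon d(x,y)+c_0$. We fix $k_0\ge1$ such that this holds for $\varepsilon=1/2$ and all $k\ge k_0$.
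\item If $G$ is self-replicating, then $d(x,y)\le C_k(d(\sigma^kx,\sigma^ky)+1)$, with $C_k$ depending only on $k$.
\item The graphs $\Gamma_\xi$ have polynomial growth.
\end{enumerate}
\end{lem}

\begin{proof}
If $y=gx$, then $\sigma^ky=g|_{\pi_kx}\sigma^kx$. Let $c_0$ bound the lengths of the elements of $\Nu$, and let $c_1$ bound those of the finitely many restrictions of generators. Choose $k(R)$ so that $g|_v\in\Nu$ whenever $|g|\le R$ and $|v|\ge k(R)$. This gives Part 1 and the first inequality of Part 2. For the second, cut a geodesic into pieces of length $\lceil c_0/\varepsilon\rceil$. Part 3 follows from (\ref{sr}) with $g\in S\cup\{1\}$. Finally, $\sigma^k$ is $q^k$-to-one, so
\begin{equation}\label{vol}
|B(\xi,r)|\le q^k\,|B(\sigma^k\xi,r/2+c_0)|\qquad(k\ge k_0).
\end{equation}
Iterating this gives Part 4.
\end{proof}

Let $G_\xi$ be the stabilizer of $\xi$, and $G^0_\xi\lhd G_\xi$ the subgroup of elements fixing a neighbourhood of $\xi$ pointwise. The point $\xi$ is \textbf{regular} if $G^0_\xi=G_\xi$. If $\xi$ is regular, so are $g\xi$ and $u\xi$ for $g\in G$, $u\in X^*$.

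Call a finite word $v$ \textbf{$r$-regular} if every $g$ with $|g|\le2r+1$ and $gv=v$ has $g|_v=1$. For such $v$, the labeled ball $B(\xi,r)$ is the same for all $\xi\in vX^\omega$. A point is regular if and only if it has an $r$-regular prefix for every $r$. So $\xi\mapsto(\Gamma_\xi,\xi)$ is continuous at regular points.

\begin{lem}\label{regular}
For every $\xi$ we have $[G_\xi:G^0_\xi]\le|\Nu|$. There is a nonempty word $w$ such that $uwu'$ is $r$-regular whenever $|u|\ge k(2r+1)$. In particular, almost every point is regular.
\end{lem}

\begin{proof}
Among any $|\Nu|+1$ elements of $G_\xi$, two have the same restriction at a long prefix of $\xi$, and hence lie in the same coset of $G^0_\xi$. To build $w$, start from any letter and go through the elements $g\in\Nu$. Whenever $g$ fixes the current word with nontrivial restriction, extend the word to one that $g$ moves. In the end each $g\in\Nu$ either moves $w$ or has $g|_w=1$, which gives the claim. Almost every sequence contains $w$ infinitely often.
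\end{proof}

\subsection{The limit dynamical system}

For a left-infinite word $t=\dots t_2t_1\in X^{-\omega}$, put $t_{[n]}=t_n\dots t_1$. Declare $t$ and $t'$ equivalent if $d(t_{[n]},t'_{[n]})$ is bounded; by Lemma \ref{metric} it is then at most $c_0$. The quotient of $X^{-\omega}$ is a compact metrizable space $\J$, the \textbf{limit space}. Deleting $t_1$ induces a continuous map $f\colon\J\to\J$, and $(\J,f)$ is the \textbf{limit dynamical system} \cite[Chapter 3]{Ne}. It does not depend on $S$.

Let $N$ be a simply connected nilpotent Lie group and $\Aff(N)=N\rtimes\Aut(N)$. An \textbf{almost crystallographic group} is a discrete cocompact subgroup $\Lambda$ of the semidirect product of $N$ with a compact subgroup of $\Aut(N)$. Such a group may have torsion. It acts properly and cocompactly on $N$, by isometries of a left-invariant Riemannian metric.

\begin{defi}
The system $(\J,f)$ is \textbf{infra-nil} if it is topologically conjugate to the map $\Lambda z\mapsto\Lambda Az$ of $\Lambda\backslash N$. Here $\Lambda$ is almost crystallographic, and $A\in\Aff(N)$ satisfies $A\Lambda A^{-1}\le\Lambda$ and is expanding, that is, all eigenvalues of its linear part have modulus greater than $1$.
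\end{defi}

\subsection{Groups and graphs of polynomial growth}

We use the following known results.

\smallskip\noindent\textbf{(F1)} (Auslander, Lee--Raymond; see \cite{De,LR}.) A group is isomorphic to an almost crystallographic group if and only if it is finitely generated, virtually nilpotent, and has no nontrivial finite normal subgroup. If $\Lambda\le\Aff(N)$ is almost crystallographic, then $\Lambda\cap N$ is a lattice in $N$ and has finite index in $\Lambda$. Every isomorphism between almost crystallographic subgroups of $\Aff(N)$ is conjugation by an element of $\Aff(N)$.

\smallskip\noindent\textbf{(F2)} (Trofimov \cite{Tr}; see \cite[Theorem 2.1]{TT}.) Let a group $H$ act with finitely many orbits on a connected locally finite graph of polynomial growth. Then there is $K\lhd H$, with orbits of bounded diameter, such that $H/K$ is almost crystallographic and vertex stabilizers have finite images in $H/K$. Moreover, for some $r_1$, the group $K$ contains the pointwise stabilizer of every ball of radius $r_1$.

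The usual statement concerns transitive actions. It gives a faithful action of a finitely generated virtually nilpotent quotient of $H$, with finite stabilizers, on a system of finite blocks. To get (F2), apply it to one orbit, with vertices at bounded distance joined by edges, and enlarge the kernel by the maximal finite normal subgroup of the quotient. The last assertion holds because some finite set of blocks has trivial pointwise stabilizer in the quotient, and every large ball contains a translate of it.

\smallskip\noindent\textbf{(F3)} (Delmotte \cite{Del}.) On a quasi-transitive graph of polynomial growth, the harmonic functions growing at most like a fixed power of the distance form a finite-dimensional space. Delmotte's hypotheses, volume doubling and the Poincar\'e inequality, hold because the graph is quasi-isometric to a nilpotent group by (F2), and they are preserved by quasi-isometries \cite{CS}.

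\section{Infinite Schreier graphs}

We now state the main results. The first is proved in this section, and the others in the next two.

\begin{thm}\label{A}
Let $G$ be a finitely generated contracting group, transitive on every level, and let $S$ be a generating family. Exactly one of the following holds.
\begin{enumerate}
\item There is a quasi-transitive graph $\Gamma$ such that $\Gamma_\xi\simeq\Gamma$ for every regular $\xi$. In particular, $\mu$ has finite support.
\item For every graph $\Gamma$, the set $\{\xi:\Gamma_\xi\simeq\Gamma\}$ has measure zero. In particular, there are uncountably many isomorphism classes, $\mu$ has no atoms, and its support is a Cantor set.
\end{enumerate}
\end{thm}

We call $S$ \textbf{exceptional} in the first case.

\begin{thm}\label{B}
A finitely generated contracting self-replicating group has an exceptional generating family if and only if its limit dynamical system is infra-nil.
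\end{thm}

\begin{cor}\label{C}
Let $G$ be finitely generated, contracting and self-replicating. In each of the following cases, every isomorphism class of orbital Schreier graphs has measure zero, for every generating family.
\begin{enumerate}
\item $G$ is torsion-free and not virtually nilpotent.
\item $\J$ is one-dimensional and is neither a circle nor an arc.
\item $G$ is the iterated monodromy group of a post-critically finite rational map of degree $q\ge2$ which is not conjugate to $z^{\pm q}$, to a Chebyshev polynomial or its negative, or to a Latt\`es map.
\end{enumerate}
For virtually nilpotent groups, and for the maps excluded in Part 3, every generating family is exceptional.
\end{cor}

\begin{proof}[Proof of Theorem \ref{A}]
Suppose that $I=\{\xi:\Gamma_\xi\simeq\Gamma\}$ has positive measure for some $\Gamma$. Since $I$ is $G$-invariant, $\nu(I)=1$. For some vertex $o$, the set $Z=\{\xi:(\Gamma_\xi,\xi)\simeq(\Gamma,o)\}$ has measure $p>0$. Put
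$$h(\xi)=d(\xi,Z),\qquad V(r)=|B_\Gamma(o,r)|.$$
For $\xi\in I$, any isomorphism $\Gamma_\xi\to\Gamma$ turns $h$ into the distance to the orbit $\Aut(\Gamma)o$. In particular $h$ is finite on $I$. We will show that $h$ is essentially bounded.

\emph{Step 1: $V$ is doubling.} Since $\sigma$ is mixing, there are $k\ge k_0$ and $\xi\in Z$ with $\sigma^k\xi\in Z$. By (\ref{vol}), $V(r)\le q^kV(3r/4)$ for $r\ge4c_0$. Hence $V(2r)\le CV(r)$ for some $C$ and all $r\ge0$. We keep this $k$.

\emph{Step 2: balls far from $Z$ are small.} Let $\eta\in I$ and $t=h(\eta)$. Take an isomorphism $\Gamma_\eta\to\Gamma$ sending a point of $Z$ nearest to $\eta$ to $o$. It carries $B(\eta,t/2)$ to a set of vertices within distance $2t$ of $o$ and at distance at least $t/2$ from $\Aut(\Gamma)o$. So for every $\xi\in Z$, the ball $B(\xi,2t)$ contains at least $|B(\eta,t/2)|$ points with $h\ge t/2$. As $G$ preserves $\nu$, we may count pairs in two ways:
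\begin{align*}
p\,|B(\eta,t/2)|&\le\int_Z|B(\xi,2t)\cap\{h\ge t/2\}|\,d\nu(\xi)\\
&=\int_{\{h\ge t/2\}}|B(\zeta,2t)\cap Z|\,d\nu(\zeta)\le\nu\{h\ge t/2\}\,V(4t).
\end{align*}
The last inequality holds because a ball $B(\zeta,2t)$ containing a point $\xi\in Z$ lies in $B(\xi,4t)$.

\emph{Step 3: $\sigma^kZ$ stays near $Z$.} Let $\xi\in Z$, suppose that $\eta=\sigma^k\xi\in I$, and put $t=h(\eta)$. The map $\sigma^k$ sends $B(\xi,t/2c_1)$ into $B(\eta,t/2)$. So Step 2 gives
$$V(t/2c_1)\le q^kp^{-1}\,\nu\{h\ge t/2\}\,V(4t).$$
By Step 1, $\nu\{h\ge t/2\}$ is bounded below by a positive constant. Since $h$ is finite almost everywhere, $t\le t_0$ for some $t_0$ independent of $\xi$.

\emph{Step 4: conclusion.} The set $I'=\bigcap_{j\ge0}\sigma^{-j}I$ has full measure, is $G$-invariant, and satisfies $\sigma I'\subset I'$. Given $\xi\in I'$, apply Step 3 to a point of $Z$ nearest to $\xi$. With Lemma \ref{metric} this yields
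$$h(\sigma^k\xi)\le h(\xi)/2+c_0+t_0.$$
Hence $\sigma^k$ maps the set $\{\xi\in I':h(\xi)\le2(c_0+t_0)\}$ into itself. This set has positive measure, so it has full measure by ergodicity of $\sigma^k$. It therefore contains a whole $G$-orbit. Thus every vertex of $\Gamma$ is within distance $2(c_0+t_0)$ of $\Aut(\Gamma)o$, and $\Gamma$ is quasi-transitive.

If $\xi$ is regular, approximate it by points of $I$. Then $(\Gamma_\xi,\xi)$ is a limit of rooted copies of $\Gamma$. There are only finitely many of these up to isomorphism, so $\Gamma_\xi\simeq\Gamma$.

If instead all classes have measure zero, then $\mu$ has no atoms. Its support is then a compact, totally disconnected metrizable space without isolated points.
\end{proof}

This proof does not use edge multiplicities, so Theorem \ref{A} also holds for simplicial Schreier graphs. The next section does use them.

\section{The exceptional case: quasi-transitive graphs}

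In this section $G$ is self-replicating and $S$ is exceptional, with quasi-transitive graph $\Gamma$. We prove that $(\J,f)$ is infra-nil. The graph $\Gamma$ is infinite and has polynomial growth. Put $H=\Aut(\Gamma)$, take $K$ and $r_1$ from (F2), and let $\Lambda_0=H/K$.

\subsection{Isomorphisms that almost commute with the coverings}

The goal of this subsection is to show that the coverings $\Gamma_\xi\to\Gamma_n$ are regular up to a bounded error.

\begin{prop}\label{almost}
There are a word $v_0$ and constants $n_0\ge|v_0|$ and $C$ with the following property. Let $n\ge n_0$, and let $y,y'\in v_0X^\omega$ be regular points with $\pi_ny=\pi_ny'$. Then there is an isomorphism $a\colon\Gamma_y\to\Gamma_{y'}$ such that $a(y)=y'$ and $d(\pi_na(z),\pi_nz)\le C$ for all $z\in Gy$.
\end{prop}

We first construct a polyharmonic map that separates the elements of $\Lambda_0$.

\begin{lem}\label{poly}
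There are a finite-dimensional real representation $E$ of $\Lambda_0$ and an $H$-equivariant map $u\colon\Gamma\to E$ such that:
\begin{enumerate}
\item any set of at most $2|\Nu|$ elements of $\Lambda_0$ acts on $E$ by linearly independent operators;
\item the values of $u$ span $E$;
\item $\Delta^ju=0$ for some $j$, and $u$ has polynomial growth.
\end{enumerate}
\end{lem}

\begin{proof}
Realize $\Lambda_0$ as an almost crystallographic subgroup of $\Aff(N_0)$. Let $\mathcal P$ be the space of polynomial functions on $N_0$ of degree at most $D$, where exponential coordinates are weighted by the lower central series. It is finite-dimensional and $\Aff(N_0)$-invariant, and $N_0$ acts on it unipotently. Take $D$ so large that $\mathcal P$ interpolates arbitrary values at any $2|\Nu|$ points.

Put $E=\mathcal P^*$, and let $e_z\in E$ be evaluation at $z\in N_0$, so that $\lambda e_z=e_{\lambda z}$. Finitely many distinct affine maps $\lambda_i$ take distinct values at a generic point $z$. If there are at most $2|\Nu|$ of them, the vectors $\lambda_ie_z$ are linearly independent. This proves Part 1.

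Let $\epsilon\colon E\to\mathbb R$ be the invariant functional given by the constant polynomial $1$. The equivariant maps $\Gamma\to E$ form a finite-dimensional $\Delta$-invariant space. It contains a map $u_0$ with $\epsilon u_0\equiv1$: at one vertex of each orbit, average some $e_z$ over the finite image of the stabilizer, and extend equivariantly. By the Fitting decomposition, $u_0=u+\Delta^ju_1$ with $j\ge1$, with $u,u_1$ equivariant, and with $\Delta^ju=0$.

If $\epsilon u\equiv0$, then $\Delta\varphi\equiv1$ for the $H$-invariant function $\varphi=\Delta^{j-1}\epsilon u_1$. This is impossible at a vertex where $\varphi$ is minimal. So the annihilator in $\mathcal P$ of the values of $u$ is an invariant subspace not containing $1$. Suppose that it is nonzero. By unipotence it contains a nonzero polynomial fixed by the lattice $\Lambda_0\cap N_0$. Such a polynomial is bounded, hence constant, a contradiction. This proves Part 2.

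Finally, the image in $\Lambda_0$ of $h\in H$ has word length $O(d(o,ho)+1)$, where $o$ is a base vertex. A finite-index subgroup of $\Lambda_0$ acts unipotently on $E$, so the operator norm grows polynomially in the word length. By equivariance, $u$ has polynomial growth.
\end{proof}

Fix $\kappa$ with $|u(x)|=O((1+d(o,x))^\kappa)$. Let $\mathcal U$ be the space of maps $U\colon\Gamma\to E$ with this growth and with $\Delta^jU=0$. Since $\Delta$ preserves the growth bound, (F3) and induction on $j$ show that $\mathcal U$ is finite-dimensional. It is invariant under precomposition with $H$. Hence there is $r_2\ge r_1$ such that
\begin{equation}\label{uc}
\text{an element of $\mathcal U$ that vanishes on some ball of radius $r_2$ is zero.}
\end{equation}
By compactness and quasi-transitivity, there is $r\ge r_2$ such that every center-preserving isomorphism between two $r$-balls of $\Gamma$ agrees with an automorphism on the concentric $r_2$-ball. We fix $r$.

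Let $Y,Y'$ be transitive $G$-sets whose Schreier graphs are isomorphic to $\Gamma$. Call two isomorphisms $Y\to Y'$ \emph{congruent} if they differ by an element of $K$. As $K$ is normal, this does not depend on how $Y$ is identified with $\Gamma$. Congruent isomorphisms are at distance at most $D_K$ from each other, where $D_K$ bounds the diameters of the $K$-orbits. Isomorphisms that agree on an $r_2$-ball are congruent.

Suppose that the stabilizers of $y\in Y$ and $y'\in Y'$ contain the same elements of length at most $2r+1$. Then $gy\mapsto gy'$, $|g|\le r$, is an isomorphism of $r$-balls. On $B(y,r_2)$ it agrees with an isomorphism $Y\to Y'$, whose congruence class we denote by $\alpha(y,y')$.

\begin{lem}\label{trace}
Let $\zeta\in X^\omega$. Let $P,P'$ be subgroups between $G^0_\zeta$ and $G_\zeta$ such that the Schreier graphs of $G/P$ and $G/P'$ are isomorphic to $\Gamma$. Then the multiset
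$$M(g)=\{\alpha(gP,gpP'):p\in P/G^0_\zeta\}$$
is defined, and is the same, for all $g\in G$ such that $g\zeta$ has an $r$-regular prefix.
\end{lem}

\begin{proof}
The stabilizers of $gP$ and $gpP'$ lie between $G^0_{g\zeta}$ and $G_{g\zeta}$. These two groups have the same elements of length at most $2r+1$, so $M(g)$ is defined. Identify both graphs with $\Gamma$, so that $M(g)$ is a multiset in $\Lambda_0$. By Lemma \ref{regular} it has at most $|\Nu|$ elements. The formula
$$U(xP)=\sum_{p\in P/G^0_\zeta}u(xpP')\qquad(x\in G)$$
defines a map on $G/P$. The generators act on the left, so this summation commutes with $\Delta$. Choosing $x$ shortest in its coset shows that it preserves the growth bound. Hence $U\in\mathcal U$.

On $B(gP,r_2)$ we have $U=\sum_{\alpha\in M(g)}u\circ\alpha$, by the definition of $M(g)$. By (\ref{uc}) this equality holds on all of $\Gamma$. By equivariance,
$$U(x)=\Big(\sum_{\alpha\in M(g)}\alpha\Big)u(x)\qquad\text{for all }x\in\Gamma.$$
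By Part 2 of Lemma \ref{poly}, the operator in parentheses does not depend on $g$. By Part 1, neither does $M(g)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{almost}]
Fix an $r$-regular word $v_0$ and call the points of $v_0X^\omega$ \emph{marked}. The class $\alpha(y,y')$ is defined for any two regular marked points. Every point of $X^\omega$ is within distance $\ell=\operatorname{diam}\Gamma_{|v_0|}$ of a marked point. So any two marked points of an orbit are joined by a chain of marked points with steps at most $2\ell+1$.

\emph{Claim.} For $n$ large, the following holds. If $y,y'$ are regular marked points with $\pi_ny=\pi_ny'$, and $z$ is marked with $d(y,z)\le2\ell+1$, then there is $z'\in Gy'$ with $\pi_nz'=\pi_nz$ and $\alpha(z,z')=\alpha(y,y')$.

Suppose not. Then there are counterexamples $y_i,y_i',z_i=gy_i$ at levels $n_i\to\infty$, with $g$ fixed. Pass to a subsequence along which $y_i$ and $y'_i$ converge to a point $\zeta$, and the stabilizers $G_{y_i},G_{y'_i}$ converge pointwise to subgroups $P,P'$. Both subgroups lie between $G^0_\zeta$ and $G_\zeta$.

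Choose isomorphisms $\phi_i\colon\Gamma_{y_i}\to\Gamma$ and $\phi'_i\colon\Gamma_{y'_i}\to\Gamma$ sending the base points into a fixed finite set. Along a further subsequence, $\phi_i(xy_i)$ and $\phi'_i(xy'_i)$ are eventually constant for each $x\in G$. Their limits identify $G/P$ and $G/P'$ with $\Gamma$. Under these identifications, if $\alpha(xP,x'P')$ is defined, then it equals $\alpha(xy_i,x'y'_i)$ for large $i$, since it depends on finitely many vertices only.

The points $\zeta$ and $g\zeta$ are marked, so Lemma \ref{trace} gives $\alpha(P,P')\in M(1)=M(g)$. Thus $\alpha(P,P')=\alpha(gP,gpP')$ for some $p\in P$. Put $z'_i=gpy'_i$. For large $i$ we get $\alpha(z_i,z'_i)=\alpha(y_i,y'_i)$. Also $p$ fixes $y_i$, hence its prefix $\pi_{n_i}y_i=\pi_{n_i}y'_i$, and so $\pi_{n_i}z'_i=\pi_{n_i}z_i$. This contradiction proves the claim.

Now let $a$ be an isomorphism in the class $\alpha(y,y')$ with $a(y)=y'$. Apply the claim along chains. For every marked $z\in Gy$ we obtain $z'$ with $\pi_nz'=\pi_nz$ and $a\in\alpha(z,z')$, so that $d(a(z),z')\le D_K$. The proposition follows with $C=D_K+2\ell$.
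\end{proof}

\subsection{Passing to coarser scales}

The shift may contract different directions at different rates. So it is not automatic that an isomorphism of Schreier graphs remains uniformly Lipschitz after conjugation by $\sigma^k$. We show that it does if it almost commutes with a covering.

\begin{lem}\label{components}
For every $C$ there are $C'$ and $n_1$ such that the following holds for $n\ge n_1$. If $x_0,\dots,x_l\in X^\omega$ satisfy $d(x_i,x_{i+1})\le C$ and $d(\pi_nx_i,\pi_nx_0)\le C$ for all $i$, then $d(x_0,x_l)\le C'$.
\end{lem}

\begin{proof}
For $\zeta\in X^\omega$, let $Q_\zeta$ be generated by the elements of $G_\zeta$ of length at most $3C$. The subgroup $Q_\zeta\cap G^0_\zeta$ has finite index in $Q_\zeta$, so it is finitely generated and fixes pointwise a cylinder $w_\zeta X^\omega\ni\zeta$. Hence $Q_\zeta$ moves the points of this cylinder by a bounded distance. Take $w_\zeta$ so long that every element of length at most $3C$ fixing $w_\zeta$ fixes $\zeta$. Finitely many of these cylinders cover $X^\omega$; let $n_1$ be the largest of their lengths.

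Let $x_0$ lie in the cylinder $w_\zeta X^\omega$ of this cover. Write $x_{i+1}=s_ix_i$ and $\pi_nx_i=t_i\pi_nx_0$ with $|s_i|,|t_i|\le C$ and $t_0=1$. Each $t_{i+1}^{-1}s_it_i$ fixes $\pi_nx_0$, so it lies in $Q_\zeta$. Therefore $x_l\in t_lQ_\zeta x_0$.
\end{proof}

\begin{lem}\label{paths}
There is $c_2$ such that, for all $k$, any $x,y\in X^\omega$ with $d(\sigma^kx,\sigma^ky)\le1$ are joined by a path whose image under $\sigma^k$ lies in $B(\sigma^kx,c_2)$.
\end{lem}

\begin{proof}
We construct paths $\gamma_j$ from $\sigma^{k-j}x$ to $\sigma^{k-j}y$, starting with $\gamma_0=(\sigma^kx,\sigma^ky)$. Given $\gamma_j$, choose $\sigma$-preimages of its vertices, with the prescribed endpoints. Join consecutive preimages by geodesics, which have length at most $2C_1$. The resulting path $\gamma_{j+1}$ is mapped by $\sigma$ into the $C$-neighbourhood of $\gamma_j$, where $C=2c_1C_1$.

Thus for any $z_k\in\gamma_k$ there are $z_j\in\gamma_j$ with $d(\sigma z_{j+1},z_j)\le C$. The triangle inequality gives $d(\sigma^iz_{j+i},z_j)\le c_1Ci$. So the numbers $e_j=d(\sigma^{k-j}z_k,z_j)$ satisfy $e_j\le c_1Ck_0$ for $j>k-k_0$, and
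$$e_{j-k_0}\le e_j/2+c_0+c_1Ck_0\qquad(j\ge k_0).$$
Hence $e_0\le2(c_0+c_1Ck_0)$.
\end{proof}

\begin{lem}\label{descent}
There are constants $C_*,n_*$ with the following property. Let $n\ge n_*$ and $k\ge k(C)$. Let $a\colon G\xi\to G\eta$ be a $C$-Lipschitz map with $d(\pi_{n+k}ax,\pi_{n+k}x)\le C$ for all $x$. Then, for all $x,y\in G\xi$,
$$d(\sigma^kax,\sigma^kay)\le C_*\big(d(\sigma^kx,\sigma^ky)+1\big),\qquad d(\pi_n\sigma^kax,\pi_n\sigma^kx)\le c_0.$$
The constants $C_*,n_*$ do not depend on $C$.
\end{lem}

\begin{proof}
The second inequality is Lemma \ref{metric}, since $\pi_n\sigma^k=\sigma^k\pi_{n+k}$. For the first, by choosing $\sigma^k$-preimages of the vertices of a geodesic we may assume that $d(\sigma^kx,\sigma^ky)\le1$. Let $(z_i)$ be the path from $x$ to $y$ given by Lemma \ref{paths}, and put $x_i=\sigma^kaz_i$. Then $d(x_i,x_{i+1})\le c_0$ and $d(\pi_nx_i,\pi_nx_0)\le2c_0+c_2$. Apply Lemma \ref{components} with the constant $2c_0+c_2$.
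\end{proof}

\subsection{Leaves and deck transformations}

Let $\xi$ be regular. Consider the sequences $(x_n)_{n\ge0}$ with $x_n\in X^nG\xi$ and $\sigma x_{n+1}=x_n$. They are exactly the sequences $(t_{[n]}\eta)_n$ with $t\in X^{-\omega}$ and $\eta\in G\xi$. Identify two of them if $d(x_n,y_n)$ is bounded; it is then at most $c_0$. We call the quotient set $L(\xi)$ a \textbf{leaf}, and write $[t,\eta]$ for its points. The map $p\colon L(\xi)\to\J$ sends $[t,\eta]$ to the class of $t$.

Choose a representative $(x_n)$ of each point $x$, and put $d_n(x,y)=d(x_n,y_n)$. Other choices change $d_n$ by at most $2c_0$. We write $F\approx F'$ if $F\le C(F'+1)$ and $F'\le C(F+1)$ for a constant $C$. By Lemma \ref{metric}, $d_n\approx d_0$, with a constant depending on $n$. Two points are equal if and only if $\sup_nd_n(x,y)<\infty$.

Every point $x$ in the fiber of $p$ over the class of $t$ has the form $[t,\eta]$. Indeed, lifting a short path in $\Gamma_n$ shows that $x_n$ is within $c_0$ of a point $t_{[n]}\eta_n$. As $d(x_0,\eta_n)\le c_1c_0$, some $\eta$ equals $\eta_n$ for infinitely many $n$. Lemma \ref{metric} then gives $d(x_n,t_{[n]}\eta)\le c_1c_0$ for all $n$.

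\begin{defi}
A \textbf{deck transformation} is a bijection $b\colon L(\xi)\to L(\eta)$ such that $pb=p$ and $d_n(bx,by)\approx d_n(x,y)$ with a constant independent of $n$.
\end{defi}

\begin{prop}\label{deck}
Let $\xi,\eta$ be regular points.
\begin{enumerate}
\item The constant in the definition can be taken independent of $b$, $\xi$ and $\eta$.
\item For every $t\in X^{-\omega}$, some deck transformation $L(\xi)\to L(\eta)$ maps $[t,\xi]$ to $[t,\eta]$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Part 1.} Fix $b$ and a level $m$. For $v\in X^mG\xi$, choose $x\in L(\xi)$ with $d(x_m,v)\le c_0$ and put $a(v)=(bx)_m$. There is $C$, depending on $b$ but not on $m$, such that $a$ is $C$-Lipschitz, $d(\pi_mav,\pi_mv)\le C$ for all $v$, and $d(a(x_m),(bx)_m)\le C$ for all $x$. Take $m=n+k$ with $n\ge n_*$ and $k\ge k(C)$. Then $\sigma^ka(x_m)$ is within $c_0$ of $(bx)_n$, so Lemma \ref{descent} gives
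$$d_n(bx,by)\le C_*(d_n(x,y)+1)+2c_0.$$
For $n<n_*$, use $d_n\approx d_{n_*}$. The same argument applies to $b^{-1}$.

\emph{Part 2.} For large $m$ put $u_m=v_0t_{[m-|v_0|]}\in X^m$. Proposition \ref{almost} gives isomorphisms $a_m\colon X^mG\xi\to X^mG\eta$ with $a_m(u_m\xi)=u_m\eta$. They commute with $\pi_m$ up to an error independent of $m$, and so do their inverses. Fix a non-principal ultrafilter $\mathcal F$ on $\mathbb N$. For a sequence $x=(x_n)$ as above, define
$$(bx)_n=\lim_{m\to\mathcal F}\sigma^{m-n}a_m(x_m).$$
For $n\ge n_*$ and large $m$, Lemma \ref{descent} places $\sigma^{m-n}a_m(x_m)$ within distance $C_*(d(x_n,t_{[n]}\xi)+1)$ of $t_{[n]}\eta$. So the terms range over a finite set and the limit exists, for these $n$ and hence for all $n$. Clearly $\sigma(bx)_{n+1}=(bx)_n$. For $n\ge n_*$ the same lemma gives
$$d((bx)_n,(by)_n)\le C_*(d(x_n,y_n)+1),\qquad d(\pi_n(bx)_n,\pi_nx_n)\le c_0.$$
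Thus $b$ induces a map $L(\xi)\to L(\eta)$ with $pb=p$ and $b[t,\xi]=[t,\eta]$.

Define $b'$ in the same way from the maps $a_m^{-1}$. For fixed $n\ge n_*$ and $\mathcal F$-almost all $m$, the points $(bx)_m$ and $a_m(x_m)$ have the same image under $\sigma^{m-n}$. Lemma \ref{descent} for $a_m^{-1}$ then gives $d((b'bx)_n,x_n)\le C_*$. So $b'b$ is the identity of $L(\xi)$, and by symmetry $bb'$ is the identity of $L(\eta)$. Hence $b$ is a deck transformation.
\end{proof}

\subsection{Proof of the ``only if'' part of Theorem \ref{B}}

Fix a regular point $\xi$, put $L=L(\xi)$, and let $\Lambda$ be the group of deck transformations of $L$. By Proposition \ref{deck}, $\Lambda$ is transitive on every fiber of $p$. So $\J=\Lambda\backslash L$ as a set.

\emph{Step 1: lifting $f$.} The shift $\tau(x_n)_n=(x_{n+1})_n$ is a bijection $L(\xi)\to L(0\xi)$ with $p\tau=fp$. Let $\Phi\colon L\to L$ be $\tau$ followed by a deck transformation $L(0\xi)\to L$. Then $p\Phi=fp$, and $d_j(\Phi x,\Phi y)\approx d_{j+1}(x,y)$ uniformly in $j$. It follows that $\theta(b)=\Phi b\Phi^{-1}$ is an injective endomorphism of $\Lambda$. It also follows that $\Phi^n\tau^{-n}\colon L(0^n\xi)\to L$ is a deck transformation for each $n$. Part 1 of Proposition \ref{deck} therefore gives
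\begin{equation}\label{scale}
d_0(\Phi^nx,\Phi^ny)\approx d_n(x,y),\quad\text{with a constant independent of $n$.}
\end{equation}

\emph{Step 2: $\Lambda$ is almost crystallographic.} Fix $t\in X^{-\omega}$. Let $Y$ be the graph on the fiber $\{[t,\eta]:\eta\in G\xi\}$ whose edges are the $\Lambda$-translates of the pairs $\{[t,\eta],[t,s\eta]\}$, $s\in S$. Since $d_0([t,\eta],[t,\eta'])$ differs from $d(\eta,\eta')$ by at most $2c_0$, Proposition \ref{deck} shows that these edges have bounded $d_0$-length. So $Y$ is connected, locally finite and of polynomial growth, and its inclusion in $(L,d_0)$ is a quasi-isometry. The group $\Lambda$ acts transitively on $Y$. Let $K'\lhd\Lambda$ be given by (F2). There is $R$ such that $d_0(kx,x)\le R$ for all $k\in K'$ and $x\in L$.

Conversely, suppose that $b\in\Lambda$ satisfies $\sup_{j,x}d_0(b^jx,x)<\infty$. Some power of $b$ fixes a given vertex of $Y$, and the conjugates of $b$ move this vertex within a finite set. Vertex stabilizers have finite images in $\Lambda/K'$. So the image of $b$ has finite order and finitely many conjugates, and by Dietzmann's lemma it lies in a finite normal subgroup. By (F1), $b\in K'$.

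For $k\in K'$, this criterion applies to $b=\theta^n(k)$, by (\ref{scale}) and $d_n\approx d_0$. Thus $\theta^n(k)\in K'$, and $d_0(\Phi^nkx,\Phi^nx)\le R$ for all $n$ and $x$. By (\ref{scale}), $d_n(kx,x)$ is bounded in $n$, so $kx=x$. Hence $K'=1$. We may therefore regard $\Lambda$ as an almost crystallographic subgroup of some $\Aff(N)$. It acts on $Y$ with finite stabilizers.

\emph{Step 3: the affine map.} The subgroup $\theta(\Lambda)$ has the same Hirsch length as $\Lambda$, so it has finite index. By (F1) there is $A\in\Aff(N)$ with $\theta(b)=AbA^{-1}$ for all $b$. Give $N$ a $\Lambda$-invariant, left-invariant Riemannian metric $d_N$.

Fix $x^0\in L$. For $x\in L$ choose $b_x\in\Lambda$ with $d_0(x,b_xx^0)$ uniformly bounded, and put $Q_0x=b_x\cdot1\in N$. By the \v Svarc--Milnor lemma, $Q_0\colon(L,d_0)\to N$ is a quasi-isometry. By Proposition \ref{deck}, $d_N(Q_0bx,bQ_0x)$ is bounded uniformly in $b$ and $x$. The point $\Phi x$ is at bounded distance from $\theta(b_x)\Phi x^0$, while $AQ_0x=\theta(b_x)A\cdot1$. Hence
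\begin{equation}\label{close}
\sup_xd_N(Q_0\Phi x,AQ_0x)<\infty.
\end{equation}

By Lemma \ref{metric} and (\ref{scale}), for every $\varepsilon>0$ there is $k$ such that $d_0(\Phi^{-k}x,\Phi^{-k}y)\le\varepsilon d_0(x,y)+C$ for all $x,y$. Using (\ref{close}), we obtain $k$ and $C'$ with
$$d_N(A^{-k}z,A^{-k}z')\le d_N(z,z')/2+C'\qquad(z,z'\in N).$$
So the linear part of $A^{-k}$ has norm at most $1/2$ on $N/[N,N]$. Its eigenvalues on the Lie algebra are products of its eigenvalues on this quotient. Hence $A$ is expanding, and $A^{-n}$ is $C\rho^n$-Lipschitz for some $C$ and $\rho<1$.

\emph{Step 4: the conjugacy.} By (\ref{close}), the maps $A^{-n}Q_0\Phi^n$ converge uniformly to a map $Q\colon L\to N$ at bounded distance from $Q_0$. It satisfies $Q\Phi=AQ$. Since $A^{-n}\theta^n(b)=bA^{-n}$, it also satisfies $Qb=bQ$ for $b\in\Lambda$. Thus $Q$ induces a map $\bar Q\colon\J\to\Lambda\backslash N$ that intertwines $f$ with the map induced by $A$. From (\ref{scale}) we get
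$$d_N(A^nQx,A^nQy)\approx d_n(x,y),\quad\text{uniformly in }n.$$

If $Qx=Qy$, then $d_n(x,y)$ is bounded, so $x=y$. By equivariance, $\bar Q$ is injective. If $t_{[n]}=t'_{[n]}$, then $d_n([t,\xi],[t',\xi])\le2c_0$, so $d_N(Q[t,\xi],Q[t',\xi])=O(\rho^n)$. Hence $\bar Q$ is continuous. Finally, $Q(L)$ is coarsely dense in $N$ and invariant under $A^{-1}$, so it is dense. As $\J$ is compact, $\bar Q$ is a homeomorphism. \qed

\section{Groups with an infra-nil limit dynamical system}

\subsection{Construction of an exceptional generating family}

Let $G$ be self-replicating, and suppose that $(\J,f)$ is identified with $\Lambda\backslash N$ and the map induced by an expanding $A$. The group $G$ can be far from nilpotent, as the Grigorchuk group shows. The difference lies in its finite subgroups.

\begin{prop}\label{gen}
There is an action of $\Lambda$ on the tree $X^*$ for which $G$ is generated by
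\begin{enumerate}
\item elements that act on $X^*$ as elements of $\Lambda$, and
\item finite subgroups that have the same orbits on $X^*$ as finite subgroups of $\Lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
We use the limit $G$-space $\XG$ \cite[Chapter 3]{Ne}. It is the quotient of $X^{-\omega}\times G$ in which $(t,g)\sim(t',g')$ if there are elements $g_n$, all in one finite set, with $g_nt_{[n]}=t'_{[n]}$ and $(g_n|_{t_{[n]}})g=g'$. It is locally compact and metrizable, and it is connected because $G$ is finitely generated and self-replicating. The group $G$ acts properly on the right, with quotient map $\pr\colon\XG\to\J$.

For $a=[t,g]\in\XG$ and $v\in X^*$, let $a[v]\in\J$ be the class of $t\,g(v)$. It depends continuously on $a$, and the definitions give:
\begin{enumerate}
\item[(P1)] $\{a[v]:v\in X^n\}=f^{-n}(\pr a)$, and $f(a[vx])=a[v]$ for $x\in X$;
\item[(P2)] $(ag)[v]=a[gv]$;
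\item[(P3)] for $v,v'\in X^n$, we have $a[v]=a[v']$ if and only if $v'\in G_av$.
\end{enumerate}
The same properties hold for $N$ with the right action $z\lambda:=\lambda^{-1}(z)$. Here $X^n$ is replaced by $W_n=\Lambda/A^n\Lambda A^{-n}$, and $z[v]=\Lambda A^{-n}\lambda^{-1}(z)$ when $v$ is the coset of $\lambda$.

The action of $\Lambda$ on $\bigsqcup W_n$ is faithful. Indeed, let $z_0$ be the fixed point of $A$. If $\lambda$ is in the kernel, then $A^{-n}\lambda A^n\in\Lambda$ sends $z_0$ to $A^{-n}\lambda(z_0)$, which tends to $z_0$. By discreteness $\lambda$ fixes $z_0$. So the kernel is a finite normal subgroup, and is trivial.

Both $N$ and $\XG$ contain points with trivial stabilizer; in $\XG$ take $[\dots ww,1]$, with $w$ from Lemma \ref{regular}. So $|W_n|=q^n$, both numbers being the largest size of a fiber of $f^n$. Let $\J_0$ be the set of points having $q^n$ preimages under $f^n$ for all $n$. By (P3) and faithfulness, the preimages of $\J_0$ in $N$ and in $\XG$ are exactly the sets of points with trivial stabilizer. Hence $\J_0$ is open and dense, and paths in $\J_0$ lift uniquely to $N$ and to $\XG_0:=\pr^{-1}\J_0$.

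Fix $a^0\in\XG$ and $z^0\in N$ over the same point of $\J_0$. Identify $W_n$ with $X^n$ so that $a^0[v]=z^0[v]$. This defines the action of $\Lambda$ on the tree. Call a pair $(a,z)$ \emph{coherent} if $a[v]=z[v]$ for all $v\in X^*$. Coherence is a closed condition. It is also preserved when a path in $\J_0$ is lifted to both spaces, because at each time both families enumerate the same $q^n$ distinct points, and they vary continuously.

Let $\XG_1$ be the path component of $a^0$ in $\XG_0$. If $g\in G$ preserves $\XG_1$, then $(a^0g,z^0\lambda)$ is coherent for some $\lambda\in\Lambda$. By (P2), $g$ acts as $\lambda$, so it is of the first kind.

Every $b\in\XG$ has a \emph{small neighbourhood} $W$, meaning an open $G_b$-invariant neighbourhood which is disjoint from its translates by $G\setminus G_b$, and such that $\pr W$ is the image of a small ball in $N$ centered over $\pr b$. Thus $\pr W$ is the quotient of a Euclidean ball by a finite orthogonal group. Its intersection with $\J_0$ is path connected, because the group permutes transitively the chambers cut out by its reflection hyperplanes.

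Suppose that $W$ contains a point $a\in\XG_1$. Lifting paths in $\pr W\cap\J_0$ shows that
\begin{equation}\label{loc}
W\cap\XG_0\subset\XG_1G_b.
\end{equation}
The point $a$ is coherent with some $z\in N$. Lift the radial path from $\pr a$ to $\pr b$, which lies in $\J_0$ except possibly at its end. The two lifts, from $a$ and from $z$, converge to a coherent pair $(b,z')$. By (P3), the finite groups $G_b$ and $\Lambda_{z'}$ have the same orbits on $X^*$. So $G_b$ is of the second kind.

Let $G'$ be generated by the stabilizer of $\XG_1$ and these groups $G_b$. By (\ref{loc}), if a small neighbourhood meets $\XG_1G'$, then its intersection with $\XG_0$ lies in $\XG_1G'$. Since $\XG_0$ is dense and $\XG$ is connected, $\XG_1G'=\XG_0$. For any $g\in G$, the component $\XG_1g$ therefore equals $\XG_1g'$ with $g'\in G'$. Then $gg'^{-1}$ preserves $\XG_1$, so $g\in G'$.
\end{proof}

\begin{proof}[Proof of the ``if'' part of Theorem \ref{B}]
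Finitely many elements $g_i$ and subgroups $F_j$ as in Proposition \ref{gen} generate $G$. Let $S$ list the elements $g_i^{\pm1}$, followed by all elements of each $F_j$. Let $F'_j\le\Lambda$ be a finite group with the same orbits as $F_j$. For $x,y\in X^n$,
$$\#\{s\in F_j:sx=y\}=\frac{|F_j|}{|F'_j|}\,\#\{\lambda\in F'_j:\lambda x=y\},$$
since both sides equal $|F_j|/|F_jx|$ if $y\in F_jx$ and vanish otherwise. So there is a finitely supported function $c$ on $\Lambda$, independent of $n$, such that $m(x,y)=\sum_{\lambda x=y}c(\lambda)$ in every $\Gamma_n$. Letting $n\to\infty$ gives the same formula on $X^\omega$.

Thus the isomorphism class of $\Gamma_\xi$ is determined by the stabilizer $\Lambda_\xi$. A finitely generated virtually nilpotent group has only countably many subgroups. Hence some class has positive measure, and $S$ is exceptional by Theorem \ref{A}.
\end{proof}

\subsection{Proof of Corollary \ref{C} and examples}

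\begin{proof}[Proof of Corollary \ref{C}]
Suppose that $G$ has an exceptional family. By Theorem \ref{B}, $\J=\Lambda\backslash N$.

\emph{Part 1.} If $G$ is torsion-free, Proposition \ref{gen} shows that it embeds in $\Lambda$. So it is virtually nilpotent.

\emph{Part 2.} If $\dim\J=1$, then $N=\mathbb R$, and $\J$ is a circle or an arc.

\emph{Part 3.} The iterated monodromy group of a post-critically finite rational map $f$ is finitely generated, contracting and self-replicating. Its limit dynamical system is $f$ acting on the Julia set \cite[Section 6.4]{Ne}. Hence $\dim N\le2$. We use the criterion of \cite[Theorem 4.1]{Mi}: the map $f$ is a power, Chebyshev or Latt\`es map if, outside the exceptional set of $f$, there is a positive integer-valued function $r$, equal to $1$ at all but finitely many points, such that
\begin{equation}\label{ram}
r(f(z))=\deg_z(f)\,r(z).
\end{equation}

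If $N=\mathbb R^2$, the Julia set has interior, so it is the sphere. The sphere has no boundary, so the stabilizers in $\Lambda$ are rotation groups. Let $r(z)$ be the order of the stabilizer of a point above $z$. This is the local degree of the projection $N\to\J$, and (\ref{ram}) follows because $A$ is a homeomorphism.

If $N=\mathbb R$, the Julia set is a circle or an arc. Put $r=2$ at the endpoints of the arc, and $r=1$ elsewhere. The Julia set is completely invariant and has $2/r(z)$ local branches at each of its points $z$. This gives (\ref{ram}) on the Julia set. The Fatou set has at most two components, each completely invariant under $f^2$. As $f$ is post-critically finite, $f^2$ is conjugate to $z^{q^2}$ on each of them. So the only critical points in the Fatou set are exceptional points of $f$, and (\ref{ram}) holds there too.

Finally, the iterated monodromy groups of the excluded maps are virtually abelian \cite[Chapter 6]{Ne}. A finitely generated virtually nilpotent group has countably many subgroups, hence countably many Schreier graphs for each $S$. By Theorem \ref{A}, every $S$ is exceptional.
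\end{proof}

\begin{es}\rm
The Basilica group falls under Part 3 of Corollary \ref{C}. This recovers the measure-zero statement of \cite{DDMN} and extends it to all generating sets. Part 3 also covers every post-critically finite map whose Julia set is a Sierpi\'nski carpet, and every non-Latt\`es one whose Julia set is the sphere.
\end{es}

\begin{es}\rm
When $(\J,f)$ is infra-nil, the answer can depend on the generators. The limit dynamical system of the first Grigorchuk group is the tent map. For $S=\{a,b,c,d\}$, the graph of a regular point is a line in which single edges alternate with double edges, so $S$ is exceptional. For $S=\{a,b,c\}$, the edge joining $1^n00\eta$ to $1^n01\eta$ is double exactly when $3$ divides $n$. These edges occur non-periodically along the line. So the graph is not quasi-transitive, and by Theorem \ref{A} every isomorphism class has measure zero.
\end{es}

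\end{document}
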